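\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lam}{\bm{\Lambda}}
\newcommand{\tnu}{\widetilde{\nu}}

\begin{document}

\title{Exact Capacity of Large Noncoherent MIMO Systems\\ at Finite SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the capacity of the Rayleigh block-fading multiple-input multiple-output (MIMO) channel without prior channel knowledge, at every signal-to-noise ratio (SNR), when the number $N$ of receive antennas and the coherence time $T$ grow at the same speed. The number $K$ of transmit antennas and their large-scale fading coefficients are arbitrary. The normalized capacity is the maximum of an explicit functional of the input spectrum, and the near-far effect enters only through a majorization constraint. The main tool is an identity that turns the output entropy into an area integral. It shows that the functional is strictly concave, so the capacity problem is a convex program with a unique solution. For uniform large-scale fading, we solve this program in two regimes. Unitary space-time modulation achieves the large-system capacity at every SNR if $T\geq 64N$, and at every SNR above a finite threshold if $K<N$ and $T>K+N$. When the transmit antennas belong to separate users, the same formula gives the sum capacity to within $(1+6N/T)K/T$ nats per user and channel use, whatever the SNR and the large-scale fading.
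\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} throughput of a MIMO system is limited by the need to learn the channel while using it. The standard model of this limitation is the block-fading channel of Marzetta and Hochwald \cite{MH}, in which no terminal knows the fading realization in advance. They showed that an optimal input is an isotropically random unitary matrix with random amplitudes, but the law of the amplitudes is unknown in general. Zheng and Tse \cite{ZT} and Yang, Durisi and Riegler \cite{YDR} found the capacity up to a vanishing term as the SNR tends to infinity, for a range of antenna configurations. At a fixed SNR, analytical work has relied on bounds. The most widely used one is the throughput of a training-based scheme \cite{HH}.

The question is most pressing in large systems, where the number of unknown channel coefficients is comparable to the number of received symbols. Yuan, Fan and Zhang \cite{YFZ} studied training for $K$ users with unequal large-scale fading. They optimized the pilots by majorization theory, and for co-located users they evaluated the throughput as $N$, $K$ and $T$ grow proportionally. Their upper bounds apply to the rate expression of the training scheme. They do not bound the rates of other schemes.

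In this paper, we consider the model of \cite{YFZ} with no restriction on the signalling or on the receiver. We let $T\to\infty$ with $N/T\to c$, keep the total received SNR bounded, and prove the following.
\begin{itemize}
\item[1)] When the transmit antennas cooperate, the capacity per channel use is $T\max_{\mu\in\mathcal M}F(\mu)+o(T)$. Here $\mu$ is the eigenvalue distribution of the covariance matrix of a received row, $F$ is the explicit integral (\ref{eq:F}), and $\mathcal M$ is a convex set determined by the large-scale fading (Theorem \ref{thm:cap}).
\item[2)] $F$ is strictly concave (Theorem \ref{thm:concave}). The optimal spectrum is therefore unique, and a first-order condition characterizes it.
\item[3)] Users who cannot cooperate lose at most $(1+6c)K^2/T+o(T)$ nats per channel use in total (Theorem \ref{thm:mac}).
\item[4)] With uniform large-scale fading, unitary space-time modulation (USTM) \cite{HM} is exactly optimal in the limit, at every SNR if $c\leq 1/64$, and above a finite SNR threshold if $K<N$ and $T>K+N$ (Theorem \ref{thm:ustm}).
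\end{itemize}
To our knowledge, the first result is the first exact characterization of the noncoherent capacity at finite SNR in the proportional regime. For non-cooperating users the two bounds do not meet, and the exact sum capacity remains open.

The concavity of $F$ is what makes the problem tractable. It does not follow from the concavity of mutual information in the input law. Mixing two input laws means using different spectra in different frames, whereas mixing two spectra means using both within one frame. We obtain concavity by writing the logarithmic energy of the output spectrum as an integral over the upper half-plane and inverting the Mar\v{c}enko--Pastur equation inside this integral. The new integrand is a concave quadratic spline of a quantity that is linear in $\mu$.

\subsection{Other Related Work}
The output densities of USTM and its differential variant were derived in \cite{HaM,MSM}, and the mutual information of Gaussian inputs was studied in \cite{RLJ}. These results evaluate particular inputs. Takeuchi et al. \cite{TMVT} used the replica method to obtain large-system achievable rates that improve on \cite{HH}. For the multiple-access channel, Shamai and Marzetta \cite{SM} studied how many users should be active, and Ngo et al. \cite{NYG} found the two-user degrees-of-freedom region. Unequal link strengths were treated at high SNR in \cite{SD}.

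Several of our tools have precedents. In matrix denoising with additive Gaussian noise, the mutual information of a given rotationally invariant prior has been expressed through the logarithmic energy of the output spectrum \cite{MKMZ,PBM}; see \cite{PM} for rectangular matrices. Lemma \ref{lem:entropy} below is the analogue for our channel. Its proof combines the Coulomb-gas estimates of \cite{BG,HP} with the idea, used in \cite{PW}, that a regular log-density makes entropy continuous in Wasserstein distance. The domain in our area integral is the multiplicative counterpart of the one described by Biane \cite{Biane}. We have not found the area identity of Lemma \ref{lem:area}, or the resulting concavity, in the literature.

\subsection{Organization}
Section \ref{sec:pre} sets up the model. Section \ref{sec:iso} computes the throughput of isotropic inputs. Section \ref{sec:cap} gives the capacity and the multiuser bounds for arbitrary large-scale fading, and Section \ref{sec:uni} solves the optimization for uniform large-scale fading. Section \ref{sec:con} concludes. The longer proofs are in the appendices.

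\subsection{Notation}
Matrices and vectors are in bold type, $(\cdot)^\dagger$ is the Hermitian transpose, and $\|\cdot\|$ is the Euclidean or operator norm. Logarithms are natural, $(x)_+=\max\{x,0\}$, and $\mathbf x\prec\mathbf y$ means that $\mathbf y$ majorizes $\mathbf x$. The open upper half-plane is $\Cp$, with area element $dA$. The unit mass at $x$ is $\delta_x$, and $\mu_{\mathbf A}$ is the empirical eigenvalue distribution of $\mathbf A$. We write $\mathcal P$ for the set of probability measures on $[1,\infty)$ with $\int\log x\,d\mu<\infty$. For $\mu,\mu'\in\mathcal P$, $W_{\log}(\mu,\mu')$ is the minimum of $\E|\log x-\log x'|$ over couplings of $\mu$ and $\mu'$.

\section{Preliminaries}\label{sec:pre}
\subsection{System Model}
In one frame of $T$ symbols, an $N$-antenna receiver observes
\begin{equation}
\mathbf Y=\mathbf H\mathbf D\mathbf X+\mathbf W .
\end{equation}
The $k$th row $\mathbf x_k^{\rm T}$ of $\mathbf X\in\mathbb C^{K\times T}$ is the signal of transmit antenna $k$. The matrix $\mathbf D={\rm diag}\{d_1,\dots,d_K\}$ holds the large-scale fading coefficients $d_k>0$, which are known to all terminals. The matrices $\mathbf H\in\mathbb C^{N\times K}$ and $\mathbf W\in\mathbb C^{N\times T}$ have independent $\mathcal{CN}(0,1)$ entries, are independent across frames, and are known to no terminal. The power constraints are
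\begin{equation}\label{eq:power}
\E\|\mathbf x_k\|^2\leq TP_0,\qquad k=1,\dots,K .
\end{equation}
Put $a_k=Td_k^2P_0$. The total SNR at a receive antenna is $\rho=\frac1T\sum_k a_k$.

\subsection{Isotropic Inputs}
Given $\mathbf X$, the rows of $\mathbf Y$ are independent Gaussian vectors with covariance
\begin{equation}
\bm\Sigma=\mathbf I_T+\mathbf X^\dagger\mathbf D^2\mathbf X .
\end{equation}
Let $\Lam={\rm diag}\{x_1,\dots,x_T\}$ hold the eigenvalues of $\bm\Sigma$, so that $x_i\geq1$. We call an input \emph{isotropic} if $\bm\Sigma$ has the law of $\mathbf U^\dagger\Lam\mathbf U$, with $\mathbf U$ Haar unitary and independent of $\Lam$. The channel is then equivalent to
\begin{equation}\label{eq:iso}
\mathbf Y=\mathbf G\Lam^{1/2}\mathbf U,
\end{equation}
where $\mathbf G\in\mathbb C^{N\times T}$ has independent $\mathcal{CN}(0,1)$ entries. For deterministic $\Lam$, let $h(\Lam)$ be the differential entropy of (\ref{eq:iso}). The information carried by one frame is
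\begin{equation}\label{eq:J}
J(\Lam)=I(\mathbf U;\mathbf Y)=h(\Lam)-h(\mathbf I_T)-N\log\det\Lam .
\end{equation}

\subsection{Problem Statement}
The capacity with cooperating transmit antennas, in nats per channel use, is
\begin{equation}
C=\frac1T\sup I(\mathbf X;\mathbf Y),
\end{equation}
where the supremum is over all laws of $\mathbf X$ satisfying (\ref{eq:power}). When the antennas belong to $K$ separate users, the sum capacity $C_{\rm sum}$ is the supremum of $\frac1TI(\mathbf X;\mathbf Y|Q)$ over laws satisfying (\ref{eq:power}) whose rows are independent given a time-sharing variable $Q$. Every training-based throughput $R$ in \cite{YFZ} satisfies $R\leq C_{\rm sum}\leq C$.

We study these quantities in the \emph{large-system limit}
\begin{equation}
T\to\infty,\qquad N/T\to c\in(0,\infty),\qquad \rho\ \text{bounded}.
\end{equation}
The number $K$ and the coefficients $a_k$ may depend on $T$ in any way. The capacity is of order $T$ in this limit, so our target is $C/T$.

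\section{Throughput of Isotropic Inputs}\label{sec:iso}
In this section, we introduce the functional $F$ and show that it is the limit of $J/T^2$.

\subsection{The Throughput Functional}
For $x>0$ and $\omega=re^{i\vartheta}\in\Cp$, put
\begin{equation}
u_x(\omega)=\frac{x^2}{|\omega-x|^2},\qquad v_x(r)=\frac{x}{x+r},\qquad d\sigma(\omega)=\frac2\pi\sin^2\vartheta\,d\vartheta\,\frac{dr}{r}.
\end{equation}
For $\mu\in\mathcal P$, let $u_\mu=\int u_x\,d\mu(x)$ and $v_\mu=\int v_x\,d\mu(x)$. Define
\begin{equation}\label{eq:F}
\boxed{\begin{aligned}
F(\mu)={}&\int_{\Cp}\Big[(c-u_1)_+^2-(c-u_\mu)_+^2\Big]d\sigma\\
&+(1-c)\int_0^\infty\Big[(c-v_1)_+-(c-v_\mu)_+\Big]\frac{dr}{r}-c\int\log x\,d\mu .
\end{aligned}}
\end{equation}
Let $r_\mu$ be the root of $v_\mu(r)=c$ if $c<1$, and let $r_\mu=0$ if $c\geq1$. The \emph{marginal throughput} of an eigenvalue $x>0$ is
\begin{equation}\label{eq:phi}
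\varphi_\mu(x)=2\int_{\Cp}(c-u_\mu)_+(u_x-u_1)\,d\sigma+(1-c)\log\frac{x+r_\mu}{1+r_\mu}-c\log x .
\end{equation}
Note that $\varphi_\mu(1)=0$. The next theorem is proved in Appendix \ref{app:concave}.

\begin{thm}\label{thm:concave}
For every $c>0$, the following hold.
\begin{itemize}
\item[1)] The integrals in (\ref{eq:F}) and (\ref{eq:phi}) converge absolutely and are continuous in $c$. The functional $F$ is Lipschitz with respect to $W_{\log}$.
\item[2)] $F$ is strictly concave on $\mathcal P$, and
\begin{equation}\label{eq:tangent}
F(\mu')\leq F(\mu)+\int\varphi_\mu\,d(\mu'-\mu).
\end{equation}
The last integral is the right derivative of $F(\mu+\epsilon(\mu'-\mu))$ at $\epsilon=0$.
\end{itemize}
\end{thm}

\subsection{Large System Analysis}
The following theorem identifies the throughput of every spectrum. Its proof is given in Appendix \ref{app:limit}.

\begin{thm}\label{thm:limit}
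For every $B<\infty$, in the large-system limit,
\begin{equation}
\sup\Big\{\big|T^{-2}J(\Lam)-F(\mu_{\Lam})\big|\;:\;x_i\geq1,\ \tr\Lam\leq BT\Big\}\to0 .
\end{equation}
\end{thm}

\begin{rmk}
The limiting spectrum of $\mathbf Y\mathbf Y^\dagger$ depends on $\mu$ through a fixed-point equation. That equation does not appear in (\ref{eq:F}), where the integrands are elementary functions of the linear statistics $u_\mu$ and $v_\mu$.
\end{rmk}

\section{Capacity with Arbitrary Large-Scale Fading}\label{sec:cap}
In this section, we optimize over all inputs, first with and then without cooperation.

\subsection{Cooperative Capacity}
The power constraints restrict the spectrum to the convex set
\begin{equation}\label{eq:M}
\mathcal M=\Big\{\mu\in\mathcal P:\ \int\min\{x-1,b\}\,d\mu\leq\frac1T\sum_{k=1}^K\min\{a_k,b\}\ \text{ for all }b>0\Big\}.
\end{equation}
This is a weak majorization constraint. Letting $b\to0$ gives the rank constraint $\mu((1,\infty))\leq K/T$. Letting $b\to\infty$ gives the total power constraint $\int(x-1)\,d\mu\leq\rho$. Our main result follows, with the proof in Appendix \ref{app:cap}.

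\begin{thm}\label{thm:cap}
$F$ has a unique maximizer $\mu^*$ on $\mathcal M$. With $F^*=F(\mu^*)$, in the large-system limit,
\begin{equation}
\frac CT-F^*\to0 .
\end{equation}
The capacity is achieved, up to $o(T)$, by an isotropic input with a deterministic spectrum that meets the power constraints in every frame.
\end{thm}

\begin{cor}\label{cor:cert}
For every $\mu\in\mathcal M$,
\begin{equation}\label{eq:cert}
0\leq F^*-F(\mu)\leq\sup_{\mu'\in\mathcal M}\int\varphi_\mu\,d(\mu'-\mu).
\end{equation}
The right side is zero if and only if $\mu=\mu^*$.
\end{cor}
\begin{IEEEproof}
The bound follows from (\ref{eq:tangent}). At $\mu=\mu^*$, no feasible direction has a positive derivative, so the right side is zero. The converse follows from uniqueness.
\end{IEEEproof}

\begin{rmk}
The right side of (\ref{eq:cert}) is a linear program. Any trial spectrum thus gives both an achievable rate and a converse, and the two agree at the optimum. The theorem also shows that varying the spectrum from frame to frame, as flash signalling does, brings no gain of order $T$.
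\end{rmk}

\subsection{Sum Capacity without Cooperation}
Separate users cannot make random signals exactly orthogonal. The next theorem, proved in Appendix \ref{app:mac}, bounds the resulting loss.

\begin{thm}\label{thm:mac}
Let $m=\mu^*((1,\infty))$, so that $m\leq\min\{K/T,1\}$, and let $\Delta(m)=m+(1-m)\log(1-m)$. In the large-system limit,
\begin{equation}
F^*-(1+6c)\Delta(m)-o(1)\leq\frac{C_{\rm sum}}T\leq F^*+o(1).
\end{equation}
The lower bound is achieved with time sharing and independent codewords that are uniform on spheres in each frame.
\end{thm}

\begin{rmk}
We have $\Delta(m)\leq m^2$, and $\Delta(m)\sim m^2/2$ for small $m$. The gap is therefore at most $(1+6c)K/T$ nats per user and channel use, up to $o(T)$ in total. This bound depends neither on the SNR nor on the large-scale fading.
\end{rmk}

\section{Capacity with Uniform Large-Scale Fading}\label{sec:uni}
In this section, we assume $d_1=\dots=d_K$ and put $\kappa=K/T$. A random permutation of the antennas equalizes their powers. Hence $C$ is also the capacity under a total power constraint, which is the setting of \cite{MH,ZT,YDR}. The set (\ref{eq:M}) becomes
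\begin{equation}\label{eq:Muni}
\mathcal M=\Big\{\mu\in\mathcal P:\ \mu((1,\infty))\leq\kappa,\ \int(x-1)\,d\mu\leq\rho\Big\}.
\end{equation}
USTM sends $mT$ rows of a Haar unitary matrix with equal power. Its spectrum is
\begin{equation}
\mu_m=(1-m)\delta_1+m\,\delta_{1+\rho/m},\qquad 0<m\leq\min\{\kappa,1\}.
\end{equation}
The following theorem is proved in Appendix \ref{app:ustm}.

\begin{thm}\label{thm:ustm}
Let $\mathcal M$ be given by (\ref{eq:Muni}).
\begin{itemize}
\item[1)] If $c\leq1/64$, then for every $\kappa>0$ and every $\rho>0$ the optimal spectrum is of the form $\mu_m$, and
\begin{equation}
F^*=\max_{0<m\leq\min\{\kappa,1\}}F(\mu_m).
\end{equation}
\item[2)] If $\kappa<c$ and $\kappa+c<1$, there is $\rho_0<\infty$ such that $\mu^*=\mu_\kappa$ for all $\rho\geq\rho_0$.
\end{itemize}
\end{thm}

\begin{rmk}
In both cases the capacity is an explicit double integral, with at most one scalar left to optimize. Zheng and Tse \cite{ZT} showed that the loss of USTM vanishes as $\rho\to\infty$ when $T\geq K+N$. Part 2 shows that the normalized loss in a large system is exactly zero from a finite SNR on. The boundary $T=K+N$ is also where USTM ceases to be optimal at high SNR in finite systems \cite{YDR}.
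\end{rmk}

\begin{rmk}
The constant $64$ comes from our estimates, and we do not expect it to be sharp. For any other parameters, Corollary \ref{cor:cert} decides whether USTM is optimal.
\end{rmk}

\section{Conclusions}\label{sec:con}
We determined the large-system capacity of the noncoherent Rayleigh block-fading MIMO channel at every SNR and for arbitrary large-scale fading. It is the value of an explicit convex program over the input spectrum. We solved the program in two regimes, where USTM is optimal. We also showed that its value gives the multiuser sum capacity up to a gap of order $K/T$ per user. This provides a converse against which training-based designs can be measured.

Three questions remain open. The first is the exact sum capacity of non-cooperating users. The second is the full parameter range in which USTM is optimal, and the shape of $\mu^*$ outside that range. The third is the rate of convergence in Theorem \ref{thm:cap}, which our proof does not provide.

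\appendices
\section{Proof of Theorem \ref{thm:concave}}\label{app:concave}
The function $r\partial_ru_1$ is $O(r)$ at $0$, $O(r^{-2})$ at infinity, and $O(|\omega-1|^{-3})$ near $1$, where $\sin^2\vartheta=O(|\omega-1|^2)$. Hence $A_0=\int|r\partial_ru_1|\,d\sigma$ is finite. Since $u_x(\omega)=u_1(\omega/x)$ and $v_x(r)=v_1(r/x)$,
\begin{equation}\label{eq:L1}
\int|u_x-u_{x'}|\,d\sigma\leq A_0\Big|\log\frac x{x'}\Big|,\qquad
\int_0^\infty|v_x-v_{x'}|\frac{dr}r=\Big|\log\frac x{x'}\Big|,\qquad
\int(u_x-u_1)\,d\sigma=\log x .
\end{equation}
The last identity uses $u_1(0)=1$ and $u_1(\infty)=0$. On $[0,\infty)$, the map $u\mapsto(c-u)_+^2$ is $2c$-Lipschitz and the map $v\mapsto(c-v)_+$ is $1$-Lipschitz. Part 1 follows by integrating (\ref{eq:L1}) over a coupling and using dominated convergence.

The first term of (\ref{eq:F}) is concave because $u_\mu$ is linear in $\mu$. The second term is concave if $c<1$. It is linear if $c\geq1$, since then $v_\mu<c$. The third term is linear. Thus $F$ is concave.

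Suppose that $F$ is affine on the segment from $\mu$ to $\mu'$. Then $u_\mu=u_{\mu'}$ on the open set $\{u_\mu<c\}$. This set is nonempty, because $u_\mu\to0$ along every ray. The function $u_\mu(\omega)\im\omega$ is harmonic, being the Poisson integral of $\pi x^2d\mu$. Hence $u_\mu=u_{\mu'}$ on all of $\Cp$, and $\mu=\mu'$.

Finally, (\ref{eq:L1}) allows us to differentiate along the segment under the integral signs and to apply Fubini's theorem. Since $\int_{r_\mu}^\infty(v_x-v_1)\,dr/r=\log\frac{x+r_\mu}{1+r_\mu}$, the derivative is $\int\varphi_\mu\,d(\mu'-\mu)$. Concavity then gives (\ref{eq:tangent}).

\section{Background on the Mar\v{c}enko--Pastur Equation}\label{app:mp}
Let $\mu\in\mathcal P$ have finite support. Let $\Lam_T$ be diagonal with entries in this support and $\mu_{\Lam_T}\to\mu$. We use the following theorem \cite{MP,SB}. The empirical eigenvalue distribution of $N^{-1}\mathbf G\Lam_T\mathbf G^\dagger$ converges weakly, almost surely, to a compactly supported law $\nu$. For $z\in\Cp$, its Cauchy transform is $g(z)=\int(z-t)^{-1}d\nu(t)=1/\omega(z)$, where $\omega(z)$ is the unique solution in $\Cp$ of
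\begin{equation}\label{eq:Z}
z=Z(\omega):=\omega+\frac\omega c\int\frac{x}{\omega-x}\,d\mu(x).
\end{equation}

We record some consequences for $c\neq1$. Taking imaginary parts in (\ref{eq:Z}) gives
\begin{equation}\label{eq:ImZ}
c\im Z(\omega)=(c-u_\mu(\omega))\im\omega .
\end{equation}
So $z\mapsto\omega(z)$ is a conformal bijection from $\Cp$ onto $\{\omega\in\Cp:u_\mu(\omega)<c\}$. It is algebraic and bounded on bounded sets, and hence extends continuously to the real axis. At infinity, $\omega(z)=z+O(1)$.

Note that $u_\mu(0)=1$. If $c<1$, then $\omega(z)$ stays away from $0$. If $c>1$, then $\omega(z)=z/(1-1/c)+O(z^2)$ near $0$, and $\nu$ has an isolated atom of mass $1-1/c$ there. In both cases
\begin{equation}\label{eq:nutilde}
c\,\nu=(c-1)_+\delta_0+\tnu,\qquad d\tnu(t)=\frac{c\im\omega(t)}{\pi|\omega(t)|^2}\,dt .
\end{equation}
The measure $\tnu$ has mass $\min\{c,1\}$. Its density is bounded, because $\im\omega(t)>0$ forces $u_\mu(\omega(t))=c\neq u_\mu(0)$. We write $\tnu_\mu$ to show the dependence on $\mu$, and define
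\begin{equation}
\mathcal E(\mu)=\iint\log|s-t|\,d\tnu_\mu(s)\,d\tnu_\mu(t)+|1-c|\int\log t\,d\tnu_\mu(t).
\end{equation}

\section{Proof of Theorem \ref{thm:limit}}\label{app:limit}
We first prove a regularity property in finite dimensions. We then express the entropy through $\mathcal E$, and finally convert $\mathcal E$ into (\ref{eq:F}).

\subsection{Regularity of the Entropy}
The density of (\ref{eq:iso}) is $p(\mathbf Y)=\exp(-\Psi_{\Lam}(\mathbf Y^\dagger\mathbf Y))$, where
\begin{equation}
\Psi_{\Lam}(\mathbf A)=N\log\det(\pi\Lam)-\log\E_{\mathbf U}\exp\big(-\tr(\mathbf U^\dagger\Lam^{-1}\mathbf U\mathbf A)\big).
\end{equation}
The function $\Psi_{\Lam}$ is concave and invariant under unitary conjugation. Its gradient $\bm\Theta(\mathbf A)$ satisfies $\mathbf 0\preceq\bm\Theta\preceq\mathbf I$ when all $x_i\geq1$. Moreover, $\bm\Theta(\mathbf Y^\dagger\mathbf Y)=\E[\mathbf U^\dagger\Lam^{-1}\mathbf U\,|\,\mathbf Y]$.

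\begin{lem}\label{lem:reg}
The entropy $h(\Lam)$ is a symmetric, concave and nondecreasing function of $(x_1,\dots,x_T)$. There is an absolute constant $A_1$ such that
\begin{equation}\label{eq:Lip}
|J(\Lam)-J(\Lam')|\leq A_1(N+T)\,T\,W_{\log}(\mu_{\Lam},\mu_{\Lam'}).
\end{equation}
\end{lem}
\begin{IEEEproof}
Symmetry is clear. Let $\mathbf Q=(\mathbf G^\dagger\mathbf G)^{1/2}$. If $\mathbf Y'=\mathbf G\Lam'^{1/2}\mathbf U$, then $\mathbf Y'^\dagger\mathbf Y'$ has the same eigenvalues as $\mathbf Q\Lam'\mathbf Q$. Relative entropy is nonnegative, so
\begin{equation}\label{eq:min}
h(\Lam')\leq\E\,\Psi_{\Lam}(\mathbf Q\Lam'\mathbf Q),
\end{equation}
with equality at $\Lam'=\Lam$. Thus $h$ is a minimum of concave nondecreasing functions, and it inherits both properties.

The gradient of the right side of (\ref{eq:min}) at $\Lam'=\Lam$ is a supergradient of $h$. Its $i$th entry is $\E[\mathbf q_i^\dagger\bm\Theta(\mathbf A)\mathbf q_i]$, where $\mathbf A=\mathbf Q\Lam\mathbf Q$ and $\mathbf q_i$ is the $i$th column of $\mathbf Q$. Since $x_i\mathbf q_i\mathbf q_i^\dagger\preceq\mathbf A$,
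\begin{equation}
x_i\,\mathbf q_i^\dagger\bm\Theta(\mathbf A)\mathbf q_i\leq\big\|\bm\Theta(\mathbf A)^{1/2}\mathbf A\,\bm\Theta(\mathbf A)^{1/2}\big\| .
\end{equation}
The right side depends only on the eigenvalues of $\mathbf A$. It therefore equals
\begin{equation}
\big\|\mathbf Y\bm\Theta(\mathbf Y^\dagger\mathbf Y)\mathbf Y^\dagger\big\|=\big\|\E[\mathbf G\mathbf G^\dagger|\mathbf Y]\big\|\leq\E\big[\|\mathbf G\|^2\,\big|\,\mathbf Y\big].
\end{equation}
Hence $0\leq x_i\,\partial h/\partial x_i\leq\E\|\mathbf G\|^2=O(N+T)$ almost everywhere on each coordinate line. Sort both spectra, change one eigenvalue at a time, and use (\ref{eq:J}). This gives (\ref{eq:Lip}).
\end{IEEEproof}

\subsection{Entropy as Logarithmic Energy}
\begin{lem}\label{lem:entropy}
In the setting of Appendix \ref{app:mp} with $c\neq1$, we have $T^{-2}\big(h(\Lam_T)-h(\mathbf I_T)\big)\to\mathcal E(\mu)-\mathcal E(\delta_1)$.
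\end{lem}
\begin{IEEEproof}
Let $n=\min\{N,T\}$, and let $t_1\geq\dots\geq t_n$ be the nonzero eigenvalues of $N^{-1}\mathbf Y\mathbf Y^\dagger$. Let $e(\mathbf Y)$ be the Wasserstein-1 distance between their empirical law and $\nu^\circ=\tnu/\min\{c,1\}$. Weak convergence and bounded second moments give $\E\,e(\mathbf Y)\to0$. Since $\mathbf 0\preceq\bm\Theta\preceq\mathbf I$, any two matrices satisfy
\begin{equation}
|\log p(\mathbf Y)-\log p(\mathbf Y')|\leq N\sum_i|t_i-t_i'|\leq Nn\big(e(\mathbf Y)+e(\mathbf Y')\big).
\end{equation}
The set $\mathcal A_\epsilon=\{e\leq\epsilon\}$ has probability at least $1/2$ for large $T$. Integrating $p(\mathbf Y')$ over it gives $|\log p(\mathbf Y)+\log{\rm vol}\,\mathcal A_\epsilon|\leq Nn(e(\mathbf Y)+\epsilon)+\log2$. Consequently
\begin{equation}\label{eq:vol}
h(\Lam_T)=\log{\rm vol}\,\mathcal A_\epsilon+O(\epsilon T^2)+o(T^2).
\end{equation}
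The Jacobian of the singular value decomposition gives
\begin{equation}
{\rm vol}\,\mathcal A_\epsilon=V_{N,T}\int_{\mathcal B_\epsilon}e^{S(\mathbf t)}d\mathbf t,\qquad S(\mathbf t)=\sum_{i\neq j}\log|t_i-t_j|+|N-T|\sum_i\log t_i .
\end{equation}
Here $V_{N,T}$ does not depend on $\mu$, and $\mathcal B_\epsilon\subset(0,\infty)^n$ is the set of unordered vectors whose empirical law is within $\epsilon$ of $\nu^\circ$.

For an upper bound, replace every $\log y$ by $\log\max\{y,\delta\}$, which is $\delta^{-1}$-Lipschitz. Let $\mathcal E_\delta$ be the corresponding modification of $\mathcal E(\mu)$. On $\mathcal B_\epsilon$ we get $S/T^2\leq\mathcal E_\delta+O(\epsilon/\delta)+o(1)$. Also $\mathcal B_\epsilon$ lies in a cube of side $O(n)$, so its volume is $e^{O(T\log T)}$. Finally, $\mathcal E_\delta\downarrow\mathcal E(\mu)$ as $\delta\downarrow0$.

For a lower bound, draw the $t_i$ independently from $\nu^\circ$, whose density is at most some $M$. The logarithms in $S$ are square integrable, so $S/T^2\to\mathcal E(\mu)$ in probability. Also $\mathbf t\in\mathcal B_\epsilon$ with probability tending to one. The integral is thus at least $\frac12M^{-n}\exp(T^2(\mathcal E(\mu)-\epsilon))$ for large $T$.

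Insert both bounds in (\ref{eq:vol}), and let $T\to\infty$, $\epsilon\to0$ and $\delta\to0$ in this order. We obtain $T^{-2}(h(\Lam_T)-\log V_{N,T})\to\mathcal E(\mu)$. Subtracting the case $\Lam_T=\mathbf I_T$ completes the proof.
\end{IEEEproof}

\subsection{The Area Identity}
\begin{lem}\label{lem:area}
If $\mu$ has finite support and $c\neq1$, then $\mathcal E(\mu)-\mathcal E(\delta_1)=F(\mu)+c\int\log x\,d\mu$.
\end{lem}
\begin{IEEEproof}
For real $s\neq t$, as $R\to\infty$,
\begin{equation}\label{eq:kernel}
\frac2\pi\int_{z\in\Cp,\,|z|<R}\re\frac{(\im z)^2}{(z-s)^2(\bar z-t)^2}\,dA=\log R-\log|s-t|+A_2+o(1),
\end{equation}
where $A_2$ is an absolute constant. Indeed, the integrand is locally bounded and equals $|z|^{-2}\sin^2(\arg z)+O(|z|^{-3})$ at infinity. So the integral minus $\log R$ converges, and translating and scaling $z$ gives the dependence on $s$ and $t$. The integrand is bounded by $\max\{|z-s|,|z-t|\}^{-2}$. Its absolute integral over a bounded region is therefore $O(1+|\log|s-t||)$.

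We may thus integrate (\ref{eq:kernel}) against $c^2d\nu(s)d\nu(t)$, apart from the atom at $s=t=0$. That atom contributes the integrand $(c-1)_+^2(\im z)^2/|z|^4$, which we integrate over $\epsilon<|z|<R$. Since $g'(z)=-\int(z-t)^{-2}d\nu(t)$, as $R\to\infty$ and $\epsilon\to0$,
\begin{equation}\label{eq:dirichlet}
\frac{2c^2}\pi\int_{z\in\Cp,\,\epsilon<|z|<R}(\im z)^2|g'(z)|^2dA
=A_3(R,\epsilon)-\iint\log|s-t|\,d\tnu\,d\tnu-2(c-1)_+\int\log t\,d\tnu+o(1),
\end{equation}
where $A_3$ does not depend on $\mu$. When $c<1$, we take $\epsilon=0$ throughout.

Now substitute $z=Z(\omega)$. We have $|g'(z)|^2dA(z)=|\omega|^{-4}dA(\omega)$, and $\im z$ is given by (\ref{eq:ImZ}). The left side of (\ref{eq:dirichlet}) becomes
\begin{equation}
\int_{\epsilon<|Z(\omega)|<R}(c-u_\mu)_+^2\,d\sigma .
\end{equation}
By the expansions of $\omega(z)$ at infinity and at zero, the region may be replaced by $\epsilon/|1-1/c|<|\omega|<R$ with an error $o(1)$. The new region does not depend on $\mu$. Subtract the same identity for $\delta_1$ and use $|1-c|-2(c-1)_+=1-c$. This gives
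\begin{equation}\label{eq:step}
\mathcal E(\mu)-\mathcal E(\delta_1)=\int\big[(c-u_1)_+^2-(c-u_\mu)_+^2\big]d\sigma+(1-c)\int\log t\,d(\tnu_\mu-\tnu_{\delta_1}).
\end{equation}

It remains to evaluate the last integral, which is a standard log-determinant computation (cf. \cite{TV}). As $r$ decreases from $\infty$ to $r_\mu$, the point $z=Z(-r)=-r(1-v_\mu(r)/c)$ increases from $-\infty$ to $0$, and $g(z)=-1/r$. We have
\begin{equation}\label{eq:logdet}
c\int\log(t-z)\,d\nu(t)=\int\log(1+x/r)\,d\mu(x)+c\log r-v_\mu(r),
\end{equation}
because both sides have derivative $(c-v_\mu)/r-v_\mu'$ and both equal $c\log r+o(1)$ at infinity. Let $r\downarrow r_\mu$. If $c>1$, we find that $\int\log t\,d\tnu_\mu-\int\log x\,d\mu$ does not depend on $\mu$. If $c<1$, we find
\begin{equation}
\int\log t\,d\tnu_\mu=\int\log(1+x/r_\mu)\,d\mu+c\log r_\mu-c=\lim_{R\to\infty}\Big[c\log R-c-\int_0^R(c-v_\mu)_+\frac{dr}r\Big].
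\end{equation}
In both cases the last integral in (\ref{eq:step}) equals $\int_0^\infty[(c-v_1)_+-(c-v_\mu)_+]\,dr/r$.
\end{IEEEproof}

\subsection{Completion of the Proof}
By (\ref{eq:J}) and Lemmas \ref{lem:entropy} and \ref{lem:area}, $T^{-2}J(\Lam_T)\to F(\mu)$ in the setting of Appendix \ref{app:mp} with $c\neq1$. The same holds for $c=1$, because $J$ is nondecreasing in $N$ and $F$ is continuous in $c$.

The measures in $\mathcal P$ with mean at most $B$ form a $W_{\log}$-compact set, since $\log x$ is uniformly integrable on it. This set therefore has finite $\epsilon$-nets of finitely supported measures. Both $T^{-2}J$ and $F$ are Lipschitz in $W_{\log}$, with constants that stay bounded as $T\to\infty$, by Lemma \ref{lem:reg} and Theorem \ref{thm:concave}. Convergence on the nets implies uniform convergence, which proves the theorem.

\section{Proof of Theorem \ref{thm:cap}}\label{app:cap}
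The set $\mathcal M$ is convex and weakly closed, and its members have mean at most $1+\rho$. It is thus $W_{\log}$-compact, and Theorem \ref{thm:concave} gives a unique maximizer.

\subsection{Converse}
Take any input satisfying (\ref{eq:power}). Multiplying it on the right by an independent Haar unitary matrix preserves (\ref{eq:power}) and does not decrease the mutual information \cite{MH}. We may therefore assume (\ref{eq:iso}) with a random $\Lam$. Then
\begin{equation}\label{eq:chain}
I(\mathbf X;\mathbf Y)=I(\Lam;\mathbf Y)+\E J(\Lam).
\end{equation}
Since $\mathbf U$ is independent of $\Lam$,
\begin{equation}
I(\Lam;\mathbf Y)\leq I(\Lam;\mathbf G\Lam^{1/2})\leq\sum_{i=1}^TI(x_i;x_i\Gamma_i),
\end{equation}
where $\Gamma_i$ is the squared norm of the $i$th column of $\mathbf G$. The variable $x_i\Gamma_i$ is positive with mean $N\E x_i$, so its entropy is at most $1+\log(N\E x_i)$. Its entropy given $x_i$ is at least $1$, because $x_i\geq1$ and $\Gamma_i$ is a sum of independent unit exponentials. Hence $I(\Lam;\mathbf Y)\leq T\log(N(1+\rho))=o(T^2)$.

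Put $y=T^{-1}\tr\Lam$. By their Lipschitz properties, $T^{-2}J(\Lam)$ and $F(\mu_{\Lam})$ are both $O(\log y)$. For $B\geq e$, we have $\E[\log y;\,y>B]\leq(1+\rho)B^{-1}\log B$. Apply Theorem \ref{thm:limit} on $\{y\leq B\}$, and then let $B\to\infty$. Uniformly over inputs,
\begin{equation}\label{eq:jensen}
T^{-2}I(\mathbf X;\mathbf Y)=\E F(\mu_{\Lam})+o(1)\leq F(\bar\mu)+o(1),\qquad\bar\mu=\E\mu_{\Lam}.
\end{equation}
The inequality is (\ref{eq:tangent}) at $\bar\mu$, averaged over $\Lam$.

It remains to check that $\bar\mu\in\mathcal M$. The nonzero numbers $x_i-1$ are the nonzero eigenvalues of $\mathbf D\mathbf X\mathbf X^\dagger\mathbf D$. The eigenvalues of this matrix majorize its diagonal, and $\min\{\cdot,b\}$ is concave and nondecreasing. Therefore
\begin{equation}
\E\sum_i\min\{x_i-1,b\}\leq\E\sum_k\min\{d_k^2\|\mathbf x_k\|^2,b\}\leq\sum_k\min\{a_k,b\}.
\end{equation}

\subsection{Achievability}
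Split $(0,1)$ into $T$ equal intervals. Let $x_i$ be the infimum of the quantile function of $\mu^*$ on the $i$th interval, and form $\Lam$ from these values. Then $\mu_{\Lam}$ is stochastically dominated by $\mu^*$, so $\mu_{\Lam}\in\mathcal M$. The quantization errors in $\log x$ telescope, and Jensen's inequality on the last interval gives
\begin{equation}\label{eq:quant}
W_{\log}(\mu_{\Lam},\mu^*)\leq T^{-1}\log\big(T(1+\rho)\big).
\end{equation}

At most $K$ of the numbers $x_i-1$ are nonzero. Add or delete zeros to obtain a vector $\bm\ell\in\mathbb R^K$. The sum of the $j$ smallest entries of a nonnegative vector $\mathbf y\in\mathbb R^K$ is $\sup_{b>0}\{\sum_k\min\{y_k,b\}-(K-j)b\}$. By (\ref{eq:M}), this sum is no larger for $\bm\ell$ than for $\mathbf a=(a_k)$, for every $j$. By \cite[5.A.9.a]{MO}, this implies that there is a vector $\mathbf p$ with
\begin{equation}\label{eq:p}
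\mathbf p\prec\bm\ell,\qquad p_k\leq a_k\ \text{ for all }k.
\end{equation}
The Schur--Horn theorem provides a unitary $\mathbf V$ such that $\mathbf V{\rm diag}(\bm\ell)\mathbf V^\dagger$ has diagonal $\mathbf p$. Transmit $\mathbf X=\mathbf D^{-1}\mathbf V{\rm diag}(\bm\ell)^{1/2}\bm\Phi$, where the rows of $\bm\Phi$ with $\ell_k>0$ are distinct rows of a Haar unitary matrix. This input is isotropic with spectrum $\Lam$, and $\|\mathbf x_k\|^2\leq TP_0$ in every frame. By Theorem \ref{thm:limit} and (\ref{eq:quant}), it carries $J(\Lam)=T^2F^*+o(T^2)$ nats per frame.

\section{Shape of the Marginal Throughput}\label{app:shape}
The proofs of Theorems \ref{thm:mac} and \ref{thm:ustm} rest on the following lemma.

\begin{lem}\label{lem:shape}
Let $\mu\in\mathcal P$ have finite support, let $c\neq1$, and write $\varphi=\varphi_\mu$.
\begin{itemize}
\item[1)] $L(x)=\varphi(x)+c\log x$ is concave and nondecreasing on $(0,\infty)$.
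\item[2)] $\varphi'$ is locally Lipschitz. With $\zeta=x/(x-\omega(t))$ and $q=x/(x+r_\mu)$,
\begin{align}
x\varphi'(x)&=2\int\re\zeta\,d\tnu+(1-c)_+q-\min\{c,1\},\label{eq:d1}\\
-x^2\varphi''(x)&=2\int\re(\zeta^2)\,d\tnu+(1-c)_+q^2-\min\{c,1\}\quad\text{a.e.},\label{eq:d2}\\
\int|1-\zeta|^2d\tnu&\leq c .\label{eq:mass}
\end{align}
\item[3)] $|x\varphi'|$ and $|x^2\varphi''|$ are bounded by constants depending only on $c$. Moreover, $\varphi(x)-(1+6c)\log x$ is convex, and this last statement also holds for $c=1$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
By (\ref{eq:J}) and Theorem \ref{thm:limit}, $H(\mu)=F(\mu)+c\int\log x\,d\mu$ is the limit of $T^{-2}(h(\Lam)-h(\mathbf I_T))$. By Lemma \ref{lem:reg}, replacing two eigenvalues by their average does not decrease $h$. Thus, for $x,x'\geq1$,
\begin{equation}
H\big((1-\epsilon)\mu+\epsilon\delta_{(x+x')/2}\big)\geq H\big((1-\epsilon)\mu+\tfrac\epsilon2(\delta_x+\delta_{x'})\big).
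\end{equation}
Differentiating at $\epsilon=0$ shows that the continuous function $L$ is concave on $[1,\infty)$. Monotonicity follows in the same way. By (\ref{eq:phi}), dilating $\mu$ by a factor $a>1$ replaces $\varphi(x)$ by $\varphi(x/a)$ plus a constant. Both properties therefore hold on $(0,\infty)$.

For part 2, let $f_x(z)=-\im g(z)\,\log|1-xg(z)|$ on $\Cp$. A direct computation gives $\nabla^2f_x=2u_x(\omega)\,|g'|^2\im\omega$, with $\omega=\omega(z)$. The substitution used in Lemma \ref{lem:area} then yields
\begin{equation}
2\int(c-u_\mu)_+(u_x-u_1)\,d\sigma=\frac{2c}\pi\int_{\Cp}\im z\;\nabla^2(f_x-f_1)\,dA=\frac{2c}\pi\lim_{\epsilon\downarrow0}\int_{\mathbb R}(f_x-f_1)(t+i\epsilon)\,dt .
\end{equation}
The second step is Green's formula on $\{\im z>\epsilon\}$, together with (\ref{eq:L1}). There is no contribution from infinity, since $f_x=O(|z|^{-2})$ and $\nabla f_x=O(|z|^{-3})$.

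Now $f_x-f_1=|\omega|^{-2}\im\omega\,\log|(\omega-x)/(\omega-1)|$. This function is bounded except near an atom of $\nu$ at $z=0$. There the logarithm tends to $\log x$, and $-\im g/\pi$ is the Poisson smoothing of $\nu$. Passing to the limit and using (\ref{eq:phi}) and (\ref{eq:nutilde}), we obtain
\begin{equation}\label{eq:boundary}
\varphi(x)=2\int\log|x-\omega(t)|\,d\tnu(t)+(1-c)_+\log(x+r_\mu)-\min\{c,1\}\log x+\text{const}.
\end{equation}

The function $1/(\omega(z)-x)$ maps $\Cp$ into the lower half-plane and behaves like $1/z$ at infinity. It is therefore the Cauchy transform of a probability measure. The absolutely continuous part of that measure has density $\im\omega/(\pi|\omega-x|^2)$ and mass at most one. Since $|1-\zeta|=|\omega|/|\omega-x|$, this is (\ref{eq:mass}). Minkowski's inequality then gives
\begin{equation}\label{eq:mink}
\int|\zeta|^2d\tnu\leq\big(\sqrt c+\sqrt{\min\{c,1\}}\big)^2 .
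\end{equation}
This bound and Fubini's theorem justify differentiating (\ref{eq:boundary}) twice, which proves (\ref{eq:d1}) and (\ref{eq:d2}).

The bounds in part 3 follow from (\ref{eq:mink}). In particular, $-x^2\varphi''\leq8c+1-2c=1+6c$ if $c<1$, and $-x^2\varphi''\leq2(1+\sqrt c)^2-1\leq1+6c$ if $c>1$. Convexity at $c=1$ follows by continuity in $c$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:mac}}\label{app:mac}
The upper bound follows from $C_{\rm sum}\leq C$. For the lower bound, take $\Lam$, $\bm\ell$ and $\mathbf p$ from Appendix \ref{app:cap}. The number $n$ of positive entries of $\bm\ell$ is at most $mT$. By (\ref{eq:p}) and Birkhoff's theorem, $\mathbf p$ is an average of permutations of $\bm\ell$. Let the time-sharing variable select a permutation $\pi$ with these weights. User $k$ transmits $d_k^{-1}\ell_{\pi(k)}^{1/2}\mathbf z_k$, where the $\mathbf z_k$ are independent and uniform on the unit sphere of $\mathbb C^T$. This meets (\ref{eq:power}).

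Given $\pi$, the input is isotropic. Let $\Lam'$ be its random spectrum, and note that $\tr\Lam'=\tr\Lam$. By (\ref{eq:chain}) and Theorem \ref{thm:limit},
\begin{equation}\label{eq:macrate}
C_{\rm sum}/T\geq\E F(\mu_{\Lam'})-o(1).
\end{equation}
Let $\mathbf R$ be the $n\times n$ Gram matrix of the unit vectors of the active users, and let $\mathbf L$ be the diagonal matrix of their energies. The eigenvalues of $\mathbf L^{1/2}\mathbf R\mathbf L^{1/2}$ majorize its diagonal, which is that of $\mathbf L$. So the spectrum $\Lam'$ majorizes $\Lam$. Apply (\ref{eq:tangent}) at $\mu_{\Lam'}$ and then part 3 of Lemma \ref{lem:shape}:
\begin{equation}
F(\mu_{\Lam})-F(\mu_{\Lam'})\leq\int\varphi_{\mu_{\Lam'}}d(\mu_{\Lam}-\mu_{\Lam'})\leq\frac{1+6c}T\log\frac{\det(\mathbf I+\mathbf L)}{\det(\mathbf I+\mathbf L^{1/2}\mathbf R\mathbf L^{1/2})}\leq-\frac{1+6c}T\log\det\mathbf R .
\end{equation}
For the last step, expand both determinants in principal minors. Every principal minor of $\mathbf R$ is at least $\det\mathbf R$, by the inequalities of Fischer and Hadamard.

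The squared distance of a uniform unit vector from a fixed $j$-dimensional subspace has the ${\rm Beta}(T-j,j)$ law. Its logarithm has mean $-\sum_{i=1}^j(T-i)^{-1}$. Hence
\begin{equation}
-\E\log\det\mathbf R=\sum_{i=1}^{n-1}\frac{n-i}{T-i}\leq\int_0^n\frac{n-s}{T-s}\,ds=T\Delta(n/T)\leq T\Delta(m).
\end{equation}
Together with (\ref{eq:quant}) and (\ref{eq:macrate}), this proves the theorem.

\section{Proof of Theorem \ref{thm:ustm}}\label{app:ustm}
In both parts, $c<1$. For a given $m$, write
\begin{equation}
\varphi=\varphi_{\mu_m},\qquad x_0=1+\rho/m,\qquad\lambda=\varphi'(x_0),\qquad\chi(x)=\varphi(x)-(x-1)\varphi'(x).
\end{equation}
It suffices to establish two conditions:
\begin{itemize}
\item[(i)] $\lambda\geq0$, and $\varphi(x)\leq\varphi(x_0)+\lambda(x-x_0)$ for all $x\geq1$;
\item[(ii)] $m=\kappa$ or $\chi(x_0)=0$.
\end{itemize}
Indeed, (i) implies $\chi(x_0)\geq0$ and $\varphi(x)\leq\lambda(x-1)+\chi(x_0)\mathbf 1\{x>1\}$. Every $\mu'\in\mathcal M$ then satisfies $\int\varphi\,d\mu'\leq\lambda\rho+\kappa\chi(x_0)$. By (ii), this bound equals $\int\varphi\,d\mu_m$. Corollary \ref{cor:cert} gives $\mu^*=\mu_m$.

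\subsection{The Case of $c\leq1/64$}
A scalar $\Lam$ carries no information, so $F(\delta_x)=0$ for all $x\geq1$. By strict concavity, $F(\mu_m)>0$ for $0<m<1$. Also $F(\mu_m)\to0$ as $m\to0$, by the Lipschitz property. Hence $F(\mu_m)$ attains its maximum over $(0,\min\{\kappa,1\}]$ at some $m<1$. Fix this $m$.

As $m'\to m$, $\varphi_{\mu_{m'}}$ converges to $\varphi$ pointwise. By the bound on second derivatives in Lemma \ref{lem:shape}, the convergence is also locally uniform together with first derivatives. Applying (\ref{eq:tangent}) at both $\mu_m$ and $\mu_{m'}$ shows that $\frac{d}{dm}F(\mu_m)=\chi(x_0)$. Therefore $\chi(x_0)\geq0$, and (ii) holds.

We claim that there is $x_1>1$ such that
\begin{equation}\label{eq:claim}
\chi<0\ \text{ on }(1,x_1),\qquad\varphi\ \text{ is concave on }[x_1,\infty).
\end{equation}
This implies (i), as follows. Since $\chi(x_0)\geq0$, we have $x_0\geq x_1$, so $\varphi$ lies below its tangent at $x_0$ on $[x_1,\infty)$. It also lies below this tangent at $x=1$, again because $\chi(x_0)\geq0$. On $(1,x_1)$, the ratio $\varphi(x)/(x-1)$ has derivative $-\chi(x)/(x-1)^2>0$. So $\varphi$ lies below its chord on $[1,x_1]$, and hence below the tangent. Finally, $\varphi(x)\to\infty$ by (\ref{eq:boundary}), so concavity forces $\lambda>0$.

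To prove (\ref{eq:claim}), write $r=r_{\mu_m}$ and note that $\tnu=c\nu$. Define
\begin{equation}
\alpha=\int\re\zeta\,d\nu,\qquad\beta=\frac{1-c}c\,q^2,\qquad\tau=\beta+2\int\re(\zeta^2)\,d\nu ,
\end{equation}
all as functions of $x$. By Lemma \ref{lem:shape},
\begin{equation}\label{eq:ode}
xL'=2c\alpha+(1-c)q,\qquad x^2\varphi''=c(1-\tau)\ \text{ a.e.},\qquad\chi'=\frac{c(x-1)(\tau-1)}{x^2}\ \text{ a.e.}
\end{equation}
We need four estimates.

First, (\ref{eq:mass}) gives $\int|\zeta|^2d\nu\leq2\alpha$, and in particular $\alpha\geq0$. Since $\re(\zeta^2)=2(\re\zeta)^2-|\zeta|^2$, Jensen's inequality yields
\begin{equation}\label{eq:e1}
\beta-4\alpha(1-\alpha)\leq\tau\leq\beta+4\alpha .
\end{equation}
Second, $(c-u_{\mu_m})_+$ vanishes near $\omega=0$. So (\ref{eq:phi}) gives $L'(0+)=(1-c)/r$. Concavity of $L$ gives $xL'(x)\leq(1-c)x/r=(1-c)q/(1-q)$, that is,
\begin{equation}\label{eq:e2}
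2\alpha\leq\frac\beta{1-q}.
\end{equation}
Third, $L(1)=0$, so concavity also gives $L(x)\leq(x-1)(1-c)/r$. Substituting this and (\ref{eq:ode}) into the definition of $\chi$, we get, for $x>1$,
\begin{equation}\label{eq:e3}
\chi(x)\leq c\Big(1-\frac1x\Big)\Big[\frac\beta{1-q}-2\alpha-\eta(x)\Big],\qquad\eta(x)=\frac{x\log x}{x-1}-1 .
\end{equation}
The function $\eta$ is increasing. Fourth, $c=v_{\mu_m}(r)\geq1/(1+r)$, so $r\geq(1-c)/c\geq63$. Since $x=rq/(1-q)\geq rq(1+q)$,
\begin{equation}\label{eq:e4}
x\geq\sqrt{63\beta}+\beta .
\end{equation}

The quantity $\beta$ increases with $x$, and at $x=1$ it is at most $c<0.29$. Whenever $\beta\leq2$, we have $q\leq\sqrt{2/63}$ and hence $1/(1-q)\leq1.22$. We distinguish three ranges.

If $\beta\leq0.29$, then (\ref{eq:e1}) and (\ref{eq:e2}) give $\tau\leq3.44\beta<1$. Since $\chi(1)=0$, (\ref{eq:ode}) shows that $\chi<0$ for all $x>1$ in this range.

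If $\beta>2$, then (\ref{eq:e1}) gives $\tau>1$.

If $0.29\leq\beta\leq2$, suppose that $\tau\leq1$. Then (\ref{eq:e1}) gives $(1-2\alpha)^2\leq2-\beta$, so
\begin{equation}
\frac\beta{1-q}-2\alpha\leq f(\beta):=1.22\beta-\big(1-\sqrt{2-\beta}\big)_+ .
\end{equation}
The function $f$ increases on $[0,1.8]$, and its maximum on $[0,2]$ is $1.44+1/4.88<1.65$. Combining this with (\ref{eq:e4}) gives the following bounds.
\begin{center}
\begin{tabular}{c|ccccc}
$\beta\in$ & $[0.29,0.75]$ & $[0.75,1.1]$ & $[1.1,1.4]$ & $[1.4,1.6]$ & $[1.6,2]$\\ \hline
$f(\beta)\leq$ & $0.92$ & $1.30$ & $1.49$ & $1.59$ & $1.65$\\
$x\geq$ & $4.5$ & $7.6$ & $9.4$ & $10.7$ & $11.6$\\
$\eta(x)\geq$ & $0.93$ & $1.33$ & $1.50$ & $1.61$ & $1.68$
\end{tabular}
\end{center}
In every column, (\ref{eq:e3}) gives $\chi(x)\leq-0.01\,c\,(1-1/x)$.

Thus, beyond the first range, $\tau>1$ wherever $\chi(x)>-0.01\,c\,(1-1/x)$. Let $x_1$ be the first zero of $\chi$ in $(1,\infty)$, which exists because $\chi(x_0)\geq0$. By (\ref{eq:ode}), $\chi$ increases from $x_1$ onward. Hence $\tau>1$ on $[x_1,\infty)$, and $\varphi$ is concave there. This proves (\ref{eq:claim}).

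\subsection{The Case of $\kappa<c$ and $\kappa+c<1$}
Take $m=\kappa$, so that (ii) holds. Note that $\kappa<1/2$. From $c=v_{\mu_\kappa}(r)\leq\kappa+1/(1+r)$, we see that $r=r_{\mu_\kappa}$ stays bounded as $\rho\to\infty$. For a scale $y\to\infty$ and a fixed $\xi>0$, (\ref{eq:phi}) gives
\begin{equation}\label{eq:scale}
\varphi(y\xi)-\varphi(y)=2\int\big(c-u_{\mu_\kappa}(y\omega)\big)_+(u_\xi-u_1)(\omega)\,d\sigma+(1-2c)\log\xi+o(1).
\end{equation}
We pass to the limit by dominated convergence. By part 3 of Lemma \ref{lem:shape}, the first derivatives in $\xi$ then converge locally uniformly as well.

If $y/x_0\to0$, then $u_{\mu_\kappa}(y\omega)\to\kappa$. By (\ref{eq:L1}), the limit of (\ref{eq:scale}) is $(1-2\kappa)\log\xi$. Since this holds along every such sequence, there are $x_2>1$ and $\epsilon>0$, independent of $\rho$, such that
\begin{equation}\label{eq:mid}
x\varphi'(x)\geq\tfrac12(1-2\kappa)\qquad\text{for }x_2\leq x\leq\epsilon x_0 .
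\end{equation}

If $y=x_0$, then $u_{\mu_\kappa}(y\omega)\to\kappa u_1(\omega)$. The limit of (\ref{eq:scale}) is
\begin{equation}
\varphi_\infty(\xi)=\kappa L_1(\xi)+(1-\kappa-c)\log\xi ,
\end{equation}
where $L_1$ is the function $L$ of Lemma \ref{lem:shape} for the measure $\delta_1$ and the ratio $c/\kappa>1$. Since $L_1$ is concave and nondecreasing, $\varphi_\infty$ is strictly concave, with $\varphi_\infty'(1)>0$ and $\varphi_\infty''(1)<0$. In particular, $\lambda x_0\to\varphi_\infty'(1)>0$. The integrand in (\ref{eq:scale}) vanishes on the disc $|\omega-1|^2\leq\kappa/c$. We may therefore differentiate twice under the integral for $\xi$ near $1$, and the second derivatives converge uniformly there.

Decrease $\epsilon$ if necessary, and let $\rho$ be large. Then $\varphi'>\lambda$ on $[x_2,\epsilon x_0]$ by (\ref{eq:mid}). Also $\varphi'<\lambda$ on $[x_0/\epsilon,\infty)$, because $x\varphi'$ is uniformly bounded. On $[\epsilon x_0,x_0/\epsilon]$, the convergence to $\varphi_\infty$ shows that $\varphi'-\lambda$ is positive to the left of $x_0$ and negative to the right. So $\varphi(x)-\lambda x$ is maximized over $[x_2,\infty)$ at $x_0$.

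By (\ref{eq:mid}), this maximum exceeds the value at $x_2$ by at least $\frac12(1-2\kappa)\log(\epsilon x_0/x_2)-O(1)$, which tends to infinity. On $[1,x_2]$, the function $\varphi(x)-\lambda x$ varies by $O(1)$. Hence (i) holds for all sufficiently large $\rho$, and the proof is complete.

\end{document}
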